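# BPA Expressibility of Pushdown Processes is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a configuration of a pushdown automaton, the BPA expressibility problem asks whether it is bisimilar to a process of some basic process algebra (BPA), that is, whether one control state suffices. We prove that this problem is decidable, without assuming determinism or normedness. The corresponding problem for five or more control states is undecidable.

*Keywords:* basic process algebra, pushdown automata, bisimilarity, decidability

## 1. Introduction

Equivalence checking compares two given systems. A companion question is whether a given system is equivalent to *some* system of a simpler kind. For sequential processes there are three basic kinds: finite-state systems, *basic process algebras (BPAs)*, and *pushdown automata (PDAs)*. A BPA is a PDA with only one control state. One state is enough to accept every context-free language, but up to bisimilarity control states cannot always be removed [6]. They also have a large effect on complexity. Bisimilarity of BPAs is EXPTIME-hard, as shown by Kiefer [17], and belongs to 2EXPTIME [4, 13]. Bisimilarity of PDAs is decidable [21] but Ackermann-complete [16, 23].

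In this paper we study the *BPA expressibility problem*: is a given pushdown process bisimilar to some BPA process? The positive instances can be enumerated by [21]. The difficulty is to recognise that no BPA, however large, will do.

The analogous question for finite-state systems has been answered. Finiteness up to bisimilarity was shown decidable for BPAs by Burkart, Caucal and Steffen [5], and much later for PDAs by Jančar [15]. Göller and Parys [10] placed the latter problem in 2EXPTIME. For BPAs as the target class, the results we know of concern restricted inputs. Černá, Křetínský and Kučera [7] treated normed basic parallel processes. Oyamaguchi, Inagaki and Honda [20] gave a test for whether the language of a deterministic PDA is simple. We prove that BPA expressibility is decidable for all PDAs without silent steps. To our knowledge this was open even for normed PDAs. Combined with [5], the result also implies the decidability of finiteness for these automata.

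The result does not extend to state minimisation in general. For every $m\ge5$ we show that it is undecidable whether $m$ control states suffice. The proof uses the Or-gadget from Kiefer's lower bound.

The decidability proof has three parts.

- A stack content determines a tuple of processes, one for each control state in which it can be uncovered. A bisimilar BPA exists if and only if these tuples lie on finitely many one-parameter families, which we call *curves*. This is analogous to the linear hull of a weighted automaton [1].
- This condition is decidable for the tuples obtained by pushing one stack word repeatedly. As in [15], we compare such a stack with its infinite limit. We also use an idea of Stirling [22], that equations between configurations reduce to equations with a variable on one side.
- If the condition fails, then it fails for a family built from at most two repeated words. This is a statement of Burnside type. We prove it with Brown's lemma [2] and a notion of dimension for tuples of processes.

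## 2. Preliminaries

All labelled transition systems (LTSs) in this paper are finitely branching. For states $s,t$ we always have $s\sim_0t$. We have $s\sim_{j+1}t$ if every transition of either state is matched by an equally labelled transition of the other, with targets related by $\sim_j$. The *level* of $s,t$ is $\ell(s,t):=\sup\{j\mid s\sim_jt\}$, and $s,t$ are *bisimilar* if $\ell(s,t)=\infty$. A *process* is a state of an LTS. **We identify bisimilar processes and write $s=t$.** A sequence $s_n$ *converges* to $s$ if $\ell(s_n,s)\to\infty$. Limits are unique.

A *PDA* has finitely many control states, stack symbols, and rules $pX\overset{a}{\hookrightarrow}q\alpha$. Such a rule yields the transitions $pX\gamma\xrightarrow{a}q\alpha\gamma$. There are no silent steps. A *BPA* is a PDA with one control state. As in [17], symbols without rules are allowed. We use two known facts.

- Bisimilarity of PDA configurations is decidable [21], so their levels are computable.
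- The configurations reachable from a given one form an effectively regular set [3].

A *pattern* over $x_1,\dots,x_k$ is a process in which some states are *variables*. The variable $x_i$ has only a self-loop, labelled with a private action. Let $d_i(R)\in\mathbb N\cup\{\infty\}$ be the distance from the pattern $R$ to $x_i$. A pattern is *constant* if it reaches no variable. From now on "process" means constant pattern.

For a tuple $v$ of patterns, $R(v)$ arises by replacing each $x_i$ with $v_i$. We extend this notation to tuples $R$. Induction on levels gives

$$\ell(R(v),R'(v))\ge\ell(R,R'),\qquad \ell(R(v),R(u))\ge\min_i\big(d_i(R)+\ell(v_i,u_i)\big).\tag{1}$$

For $T\ne x_i$, the pattern $\mu x_i.T$ arises from $T$ by identifying $x_i$ with the initial state of $T$. It does not contain $x_i$. By (1), $v_i=T(v)$ implies $v_i=(\mu x_i.T)(v)$.

A pattern is *pushdown* if it is given as a PDA configuration, with finitely many listed configurations as variables. Changing the transitions of finitely many configurations again yields a PDA, since a bounded bottom part of the stack can be stored in one symbol. Hence pushdown patterns are effectively closed under substitution, under $\mu$, and under turning finitely many configurations into variables.

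The next lemma is the familiar elimination of variables from [15, 21, 22].

**Lemma 2.1.**

(a) *Let $R\ne R'$ be patterns. There are finitely many pairs $(i,T)$, with $x_i$ not occurring in $T$, such that every solution of $R(v)=R'(v)$ satisfies $v_i=T(v)$ for one of them.*

(b) *For every finite set of equations between patterns there is a finite set $\Theta$ of tuples of patterns such that each $\theta\in\Theta$ is a solution, and each solution has the form $\theta(w)$ with $\theta\in\Theta$. For pushdown patterns, $\Theta$ is pushdown and computable.*

*Proof.* Let $R(v)=R'(v)$. If neither pattern is a variable, one of them has a transition all of whose matches lead to pairs of smaller level. One of these pairs again agrees on $v$. So within $\ell(R,R')$ steps we reach a pair $x_i\ne T$ with $v_i=T(v)$. There are finitely many possibilities for this pair, and passing to $\mu x_i.T$ proves (a).

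For (b), choose an equation that does not hold identically, branch over these possibilities, and substitute for $x_i$. Each round removes a variable. ∎

**Lemma 2.2.** *For every pattern $R$ and tuple $u$ of processes there is $\kappa$ such that the second inequality in (1) is an equality whenever $\ell(v_i,u_i)\ge\kappa$ for all $i$. If $R$ and $u$ are pushdown, then $\kappa$ is computable.*

*Proof.* Let $\kappa$ exceed every finite $\ell(s,u_i)$, where $d_i(R)$ is finite and $R(u)$ reaches $s$ in $d_i(R)$ steps. Suppose that $j:=\ell(v_i,u_i)$ is finite and $\ell(R(v),R(u))>d_i(R)+j$. Matching a shortest path to $x_i$ gives such an $s$ with $s\sim_{j+1}v_i$. Then $s\sim_ju_i$, so $s=u_i$ by the choice of $\kappa$. This contradicts the definition of $j$. ∎

## 3. Main Result

**Theorem 3.1.** *Given a PDA and an initial configuration, it is decidable whether this configuration is bisimilar to a process of some BPA. If it is, such a BPA can be computed.*

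Section 3.1 develops the algebra of curves, and Section 3.2 characterises BPA expressibility in these terms. Section 3.3 analyses one repeated stack word. Section 3.4 reduces the general case to this one.

### 3.1. Curves and Dimension

A *curve* is a tuple $c$ of patterns in one variable $x$. It *contains* the tuples $c(y)$, where $y$ is any process. A set of tuples is *thin* if it is covered by finitely many curves. Curves may be constant, so finite sets are thin.

The nonconstant patterns in $x$ form a monoid $\mathcal M$ with product $\rho\pi:=\rho(\pi)$ and unit $x$. We also write $c\pi$ for $c(\pi)$. The *norm* $\|\rho\|$ is the distance from $\rho$ to $x$. It is additive. For a curve $c$, let $\|c\|$ be the least norm of a component.

To handle infinite families, fix a nonprincipal ultrafilter on $\mathbb N$. A *germ* $[s_n]$ is a sequence of processes, up to agreement on a member of the ultrafilter. Patterns are applied to germs pointwise. For finite tuples $v,y$ of germs we use the following terms.

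- $y$ *generates* $v$ if $v=\theta(y)$ for a tuple $\theta$ of patterns.
- $\dim v$ is the least length of a tuple that generates $v$.
- $y$ is *free* if $R(y)=R'(y)$ implies $R=R'$.

By Lemma 2.1(a), a tuple that is not free has a component generated by the others. In particular, a single nonconstant germ is free. So two curves that agree on infinitely many arguments are equal, and a nonconstant curve is finite-to-one.

Part (b) of the next lemma is a version of unique prime decomposition for normed processes, cf. [11].

**Lemma 3.1.**

(a) *Let $c(a)=c'(b)$ for curves $c,c'$ and germs $a,b$, where $c$ and $a$ are nonconstant. Then there is $\pi\in\mathcal M$ such that either $a=\pi(b)$ and $c'=c\pi$, or $b=\pi(a)$ and $c=c'\pi$.*

(b) *The monoid $\mathcal M$ is free.*

(c) *Let $\rho\in\mathcal M\setminus\{x\}$. For all but finitely many processes $y$, the processes $\rho^m(y)$ are pairwise distinct, and $\rho^m(y)=\rho^m(y')$ implies $y=y'$ for all $m$ and $y'$.*

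*Proof.* (a) Since $a$ is free, $c(a)$ is nonconstant. Hence so are $b$ and $c'$. The equation shows that $(a,b)$ is not free, so one germ generates the other. If $a=\pi(b)$, then $c\pi=c'$ because $b$ is free. The other case is symmetric.

(b) Evaluate an equation $\rho\rho'=\sigma\sigma'$ at a nonconstant germ. By (a) there is $\pi$ with $\sigma=\rho\pi$ and $\rho'=\pi\sigma'$, or the same with the two sides exchanged. So $\mathcal M$ is equidivisible. An equidivisible monoid with an additive $\mathbb N$-valued norm that vanishes only at the unit is free [18].

(c) Let $F$ be the set of $y$ such that $\rho(y)=\rho(y')$ for some $y'\ne y$. It is finite. Otherwise (a) would apply to germs $a\neq b$ with $\rho(a)=\rho(b)$, although norms force $\pi=x$.

Let $\rho^\omega:=\mu x.\rho$. This is the only periodic point of $\rho$. So the claims hold for $y$ if no $\rho^m(y)$ lies in $F\cup\{\rho^\omega\}$. Otherwise take the least such $m$. If $m>0$, then $\rho^m(y)\ne\rho^\omega$, since else $\rho^{m-1}(y)\in F$. As $m\le\ell(\rho^m(y),\rho^\omega)$ and $F$ is finite, $m$ is bounded independently of $y$. Since $\rho$ is finite-to-one, only finitely many $y$ remain. ∎

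We call the free generators of $\mathcal M$ *primes*. The *reduced form* $c^\circ$ of a nonconstant curve $c$ arises by cancelling the longest common suffix of its nonconstant components. It contains every tuple that $c$ contains, and $(c\pi)^\circ=c^\circ$ for $\pi\in\mathcal M$. By Lemma 3.1(a), two curves with infinitely many common tuples have the same reduced form.

**Lemma 3.2.** *Let $y,y'$ be $r$-tuples of germs with $\dim y=r$. Then $\dim\sigma(y')\le\dim\sigma(y)$ for every tuple $\sigma$ of patterns.*

*Proof.* Let $z$ be a shortest tuple generating $\sigma(y)$. Neither $y$ nor $z$ has repeated components, so we treat them as sets. Let $w$ be a minimal subset of $y\cup z$ that generates $y\cup z$. Then $w$ is free, and $|w|\ge|y|$. We may therefore identify the germs generated by $w$ with patterns, the elements of $w$ being the variables.

Consider paths that start in a component of $\sigma(y)$. Every such path to a variable meets $y$ and meets $z$, since both generate $\sigma(y)$. Let $m$ be the set of elements at which these paths, whether or not they lead to a variable, first meet $y\cup z$. Cutting the paths there shows that $m$ generates $\sigma(y)$. A path stays within the pattern $\sigma$ until it meets $y$, so $y$ generates $m$.

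An element of $m\cap w$ ends a path to a variable that meets $y\cup z$ nowhere else. So $m\cap w\subseteq y\cap z$, and

$$|m|+|w|\le|y\cup z|+|y\cap z|=|y|+|z|.$$

Thus $|m|\le|z|$, and $\sigma(y)=\theta(T(y))$ for tuples of patterns $\theta,T$, where $T$ has at most $|z|$ components. As $y$ is free, $\sigma=\theta(T)$. Hence $T(y')$ generates $\sigma(y')$. ∎

### 3.2. From BPA Expressibility to Thin Sets

Fix a PDA and an initial configuration. We regard $p\delta$ as a pattern in which the configuration with state $q$ and empty stack is the variable $x_q$. Let $\mathrm{ex}(p,\delta)$ be the set of $q$ such that $p\delta$ reaches $x_q$. For a set $P$ of control states, let $\mathrm{ex}(P,\delta)$ be the union over $p\in P$. A stack word $\delta$ maps a tuple $v$ indexed by $\mathrm{ex}(P,\delta)$ to the tuple $\delta v:=(p\delta(v))_{p\in P}$.

Put $K(\gamma):=\{p\delta\mid p\delta\gamma\text{ is reachable}\}$. By regularity there are finitely many such sets, and the following finite graph is computable.

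- A *node* is a pair $(P,K)$, where $K=K(\gamma)$ for some $\gamma$ and $P=\mathrm{ex}(p,\delta)$ for some $p\delta\in K$. It is *initial* if $K=K(\varepsilon)$.
- There is an edge labelled $X$ from $(P,K)$ to $(P',K')$ if $P=\mathrm{ex}(P',X)$ and $K'=\{p\delta\mid p\delta X\in K\}$.

We write paths from right to left, like growing stacks, and let them act on tuples through their labels. Let $\mathbf 0$ denote a tuple of processes without transitions. For a node $N$, let $V_N$ be the set of tuples $g\mathbf 0$, where $g$ is a path from an initial node to $N$. Every reachable configuration $p\gamma$ occurs as a one-component tuple at the node $(\{p\},K(\gamma))$.

**Lemma 3.3.** *Suppose the initial configuration is bisimilar to a configuration of a PDA with $m$ control states. Then each $V_N$ is covered by the images of finitely many tuples of patterns in $m$ variables.*

*Proof.* Let $N=(P,K)$. Fix $p\delta\in K$ with $\mathrm{ex}(p,\delta)=P$, and let $D$ bound the distances from $p\delta$ to its variables. Consider a tuple $(q\gamma)_{q\in P}$ of $V_N$, where $K(\gamma)=K$. The configuration $p\delta\gamma$ is reachable. So it is bisimilar to a configuration $p'\alpha\beta$ of the other PDA, where either $|\alpha|=D$, or $|\alpha|<D$ and $\beta$ is empty. Each $q\gamma$ is then bisimilar to some $q'\alpha'\beta$, where $p'\alpha$ reaches $q'\alpha'$ within $D$ steps. There are finitely many possibilities for the patterns $q'\alpha'$. ∎

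**Proposition 3.1.** *The initial configuration is bisimilar to a BPA process if and only if all $V_N$ are thin.*

*Proof.* One direction is Lemma 3.3. So suppose that all $V_N$ are thin. Call a reduced curve *rich* at $N$ if it contains infinitely many tuples of $V_N$. There are finitely many rich curves, and they cover all but finitely many tuples of $V_N$. If $c$ is rich at $N$ and $X$ is an edge from $N$ to $N'$, then either $Xc$ is constant, or $Xc=c'\rho$ with $c'$ rich at $N'$. Let $\Pi$ be the finite set of primes occurring in these $\rho$.

Let $W$ consist of the initial tuples, the tuples on no rich curve, the images of these under edges, and the constant curves $Xc$. This set is finite. For each member of $W$ that lies on a rich curve $c$, fix a representation $c(z)$. Let $Z$ consist of these $z$ and all components of members of $W$.

By induction on paths, every tuple of $V_N$ either lies on no rich curve or has the form $c(\alpha(z))$, with $c$ rich, $\alpha\in\Pi^*$ and $z\in Z$. The only reduced curve with one component is $x$. So the set $\mathcal R$ of reachable processes satisfies

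$$\mathcal R\subseteq\Pi^*Z:=\{\alpha(z)\mid\alpha\in\Pi^*,\ z\in Z\}.$$

Now take $\Pi$ minimal such that this holds for some finite $Z$. If $\alpha(y)\in\mathcal R$ with $\alpha\in\mathcal M$, then $y\in\mathcal R$. So we can assume $Z\subseteq\mathcal R$. Moreover, each $\pi\in\Pi$ has $\pi(y)\in\mathcal R$ for infinitely many $y$. Otherwise we could add these processes to $Z$ and drop $\pi$.

Let $R$ be a successor of some $\pi\in\Pi$. If $R$ is constant, then $R\in\mathcal R\subseteq\Pi^*Z$. Otherwise $\mathcal R$ contains pairwise distinct processes $R(y_n)$. Their representations in $\Pi^*Z$ have lengths tending to infinity, so infinitely many of them begin with the same product $\sigma$ of $\|R\|$ primes. By Lemma 3.1(a) and $\|\sigma\|\ge\|R\|$, the pattern $R$ is a prefix of $\sigma$. Hence $R\in\Pi^*$.

Successors of members of $Z$ lie in $\Pi^*Z$ as well. Take $\Pi\cup Z$ as stack symbols, and turn each of their transitions into a rule using these representations. In this BPA, each word of $\Pi^*Z$ is bisimilar to the process it denotes. ∎

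### 3.3. A Single Cycle

In this section $h$ is a nonempty stack word and $C$ is a set of control states with $\mathrm{ex}(C,h)=C$. Write $E(p):=\mathrm{ex}(p,h)$. We assume that $h$ is *idempotent* on $C$, meaning $E(E(p))=E(p)$ for all $p\in C$. The *orbit* of a tuple $v$ of processes, indexed by $C$, consists of the tuples $v^n:=h^nv$.

**Proposition 3.2.**

(a) *For pushdown $v$ it is decidable whether the orbit is thin and whether it is finite. If it is thin and infinite, one can compute a pushdown curve that contains infinitely many of its tuples.*

(b) *Suppose $C=E(p)$ for some $p\in C$. Then there is $e$ such that the set of all $h^ev$, where $v$ ranges over all tuples with a thin orbit, is thin.*

We first set up notation. A *term* is a configuration $t=p\delta$ with $\mathrm{ex}(p,\delta)\subseteq C$, regarded as a pattern. Its *height* is $|\delta|$. A step pops at most one symbol, so $d_q(t)$ is at least the height of $t$. Note that $(th)(v^n)=t(v^{n+1})$.

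Let $u$ be the unique tuple with $hu=u$. It corresponds to the stack $hhh\cdots$ and is pushdown. Define

$$\nu_q(n):=\ell(v^n_q,u_q)\ge n,\qquad \nu(t,n):=\min_{q\in C}\big(d_q(t)+\nu_q(n)\big).$$

We call $\nu(t,n)$ the *value* of $t$ at $n$. For each $H$ we can compute $\kappa(H)$, independent of $v$, with the following property. If $t,t'$ have height at most $H$ and $n,n'\ge\kappa(H)$, then $\nu(t,n)=\ell(t(v^n),t(u))$ and

$$t(v^n)=t'(v^{n'})\quad\Longrightarrow\quad\nu(t,n)=\nu(t',n').\tag{2}$$

Indeed, apply Lemma 2.2 to these finitely many terms, and let $\kappa(H)$ also exceed every finite $\ell(t(u),t'(u))$. The premise of (2) then forces $t(u)=t'(u)$.

In particular, for $n\ge\kappa(|h|)$,

$$\nu_p(n+1)=\min_{q\in E(p)}\big(d_q(ph)+\nu_q(n)\big).\tag{3}$$

By idempotence, the set $A:=\{q\mid\nu_q(n)<\infty\}$ of *active* states is the same for all $n\ge n_0:=\kappa(|h|)+1$. A state $p$ is active if and only if $E(p)$ meets $A$. If $A$ is empty, then $v^n=u$ for $n\ge n_0$, and this case of Proposition 3.2 is immediate.

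So assume $A\ne\emptyset$. Then each tuple occurs only finitely often in the orbit. Let $M$ be the largest finite $d_q(ph)$ with $p\in C$. For $n\ge n_0$ put $\lambda(n):=\min_q\nu_q(n)$, and call $\max_{q\in A}\nu_q(n)-\lambda(n)$ the *spread* at $n$. By (3) and $E(C)=C$,

$$\lambda(n)+1\le\lambda(n+1)\le\lambda(n)+M.$$

In a thin orbit, all long descents to active states pass through a common process.

**Lemma 3.4.** *Suppose the orbit is thin. Then the spread is bounded. Moreover, there are an infinite set $I$, processes $z_n$ and numbers $\zeta_n$ for $n\in I$, such that $\lambda(n)-\zeta_n$ is a nonnegative constant and the following hold for every $m$.*

(i) *For each term $t$ and all large $n\in I$, if $t(v^{n-m})=z_n$, then $\nu(t,n-m)=\zeta_n$.*

(ii) *Suppose $\nu_q(n-m)<\zeta_n$ for all $q\in A$ and all large $n\in I$. Fix a path from some $ph^m$, $p\in C$, to an active variable. For all large $n\in I$ it contains a term $t$ with $t(v^{n-m})=z_n$.*

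*The same holds with any infinite subset of $I$ in place of $I$.*

*Proof.* Every infinite set of indices has an infinite subset $I$ on which $v^n=c(z_n)$ for a single curve $c$. This curve is nonconstant. With $d:=\|c\|$, a component of $v^n$ reaches $z_n$ in $d$ steps. After shrinking $I$ we therefore have $z_n=t_0(v^{n-d})$ for a fixed term $t_0$.

Put $z:=t_0(u)$ and $\zeta_n:=\ell(z_n,z)$. Then $z_n$ converges to $z$, so $c(z)=u$. Lemma 2.2 gives $\nu_q(n)=\|c_q\|+\zeta_n$ for all large $n\in I$, and we discard the other $n$. So the spread is constant on $I$. As we started from an arbitrary infinite set, the spread is bounded. Claim (i) follows from (2).

For (ii), let the path end in $x_q$, and suppose that it avoids $z_n$ for infinitely many $n\in I$. The matching paths from $c_p(z_n)$ then stay within the pattern $c_p$. So $v_q^{n-m}=T(z_n)$ for one state $T$ of $c_p$ and infinitely many $n$. Taking limits gives $u_q=T(z)$. Hence $\nu_q(n-m)\ge\zeta_n$ by (1), a contradiction. ∎

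In the situation of Proposition 3.2(b), the bound on the spread is uniform.

**Lemma 3.5.** *Suppose $C=E(p)$ with $p\in C$. There are $S$ and $n_1$, independent of $v$, such that every thin orbit has spread at most $S$ at all $n\ge n_1$.*

*Proof.* The state $p$ is active. Choose an inclusion-minimal set $B$ among the sets $E(q)\cap A$ with $q\in A$. Then $E(q)\cap A=B$ for all $q\in B$. Fix $r\in B$, and note that $r\in E(r)$. Call a term *low* if all its reachable variables belong to $E(r)$. If $s$ is low, so are $sh$ and the successors of $s$.

Put $\xi(m):=\min_{q\in B}\nu_q(m)$. By (3), $\xi$ is strictly increasing, and for $m>n_0$ the numbers $\nu_q(m)$ with $q\in B$ differ by at most $M$. Let $D(j)$ bound all finite $d_q(t)$ for terms of height at most $j$. A low term $s$ of height $j$ and finite value satisfies

$$\xi(m)+j\le\nu(s,m)\le\xi(m)+M+D(j).\tag{4}$$

Let $b\ge1$ bound the length of the right-hand sides of rules, and put

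$$H_1:=D(M)+3M,\qquad H_2:=H_1+M|h|+Mb,\qquad S:=D(H_2)+2M.$$

Put $L:=\max\{\kappa(H_2),n_0+1\}$.

Fix a shortest path from $ph$ to $x_p$. Its terms have height at most $M$. Evaluated at $v^n$, it leads from $v_p^{n+1}$ to $v_p^n$. We call the concatenation of these paths the *$p$-spine*. Since $E(p)=C$, we have $\nu_p(n)\le\lambda(n-1)+M$. So the terms of the path have values in $[\lambda(n),\lambda(n)+2M]$ at $n$. Consequently, on the way down the spine the value never exceeds an earlier value by more than $2M$.

Define the $r$-spine in the same way. Its terms are low. The spread is bounded, so Lemma 3.4(ii) applies for large $m$, and both spines pass through $z_n$ for large $n\in I$. Thus, arbitrarily high on the $p$-spine, there is a process of the form $s(v^m)$, with $s$ low of height at most $M$ and with $m$ arbitrarily large.

From there we walk down the $p$-spine, matching each step by a step of $s$. Whenever $s$ is a variable $x_q$, we first replace $(s,m)$ by $(qh,m-1)$. We claim that $s$ keeps height at most $H_1$ as long as the indices on both sides are at least $L$. At the start and after each replacement, $s$ has height at most $M$, so its value is at most $\xi(m)+M+D(M)$. After a step its height is inductively at most $H_1+b\le H_2$. By (2) it has the same value as the spine, hence value at most $\xi(m)+H_1$. Now (4) proves the claim.

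Suppose the walk has arrived at $v_p^n=s(v^m)$, with $n\ge L+1$ and $m\ge L+M$. Let $q\in A$. The process $v_q^{n-1}$ is reachable within $M$ steps, so it equals $s'(v^{m-M})$ for a low term $s'$ of height at most $H_2$. By (2) and (4),

$$\nu_q(n-1)\le\xi(m)+M+D(H_2),\qquad \xi(m)\le\nu_p(n)\le\lambda(n-1)+M.$$

So the spread at $n-1$ is at most $S$. Taking $q\in B$ also gives $\xi(n-1)\le\xi(m)+S$, hence $m\ge n-1-S$.

On the way to $v_p^{n-1}$ the index $m$ drops by at most $M$. So the conditions on the indices persist as long as $n\ge n_1:=L+2M+S+2$. The walk can start arbitrarily high, which proves the lemma. ∎

Now suppose that the spread is at most $S$ at all $n\ge n_1$, where $n_1\ge n_0$. Put $J:=S+1$ and $H:=JM$. The *type* of $n$ is the set of equations between terms of height at most $H$ that hold at $v^n$.

A type is *narrow* if there is a term $t_0$ with the following property: every path from some $ph^J$, $p\in C$, to an active variable contains a term $t$ for which the equation $t=t_0$ belongs to the type. This is a reachability question for a PDA with finitely many configurations removed, so it is decidable.

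For a narrow type, turn those terms $t$ into the variable $x$ in the patterns $ph^J$, and replace each remaining variable $x_q$ by $u_q$. Only inactive variables remain reachable. So we obtain a pushdown curve $c$, depending only on $A$ and the type, with

$$v^{n+J}=c(t_0(v^n))\qquad\text{for all }n\ge n_1\text{ of this type.}\tag{5}$$

**Lemma 3.6.** *From $h$, $C$, $S$ and $n_1$ one can compute $n_2$ such that, for $n\ge n_2$, the type of $n$ determines the type of $n+1$. The orbit is thin if and only if a narrow type occurs infinitely often.*

*Proof.* Consider each possible type together with the equations $x_q=u_q$ for $q\notin A$, for each possible $A$. Compute the sets $\Theta$ of Lemma 2.1(b) for these systems. Let $L$ exceed every finite $\ell((th)(\theta),(t'h)(\theta))$, for these $\theta$ and terms $t,t'$ of height at most $H$. Put $n_2:=\max\{n_1,\kappa(H+|h|+Lb)\}$, where $b$ bounds the right-hand sides of rules.

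Let $n,n'\ge n_2$ have the same type, and let $t=t'$ belong to the type of $n+1$. Write $v^{n'}=\theta(w)$, where $\theta$ is one of the computed solutions of the corresponding system. We prove the following by induction on $j\le L$:

> If $s,s'$ are reachable from $th,t'h$ within $L-j$ steps and $s(v^n)=s'(v^n)$, then $s(\theta)\sim_js'(\theta)$.

The case $j=0$ is trivial. If neither term is a variable, we match transitions as at $v^n$ and use the induction hypothesis. So let $s=x_q$, the other case being symmetric. By (2), $\nu(s',n)=\nu_q(n)$.

- If $q$ is inactive, then $s'$ reaches only inactive variables. So $s'(\theta)=s'(v^n)=u_q=\theta_q$.
- If $q$ is active, then $s'$ has height at most $\nu_q(n)-\lambda(n)\le S$. So $s=s'$ belongs to the type and holds at $\theta$.

For $j=L$, the choice of $L$ gives $(th)(\theta)=(t'h)(\theta)$. Hence $t=t'$ holds at $v^{n'+1}$. By symmetry, $n+1$ and $n'+1$ have the same type.

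If a narrow type occurs infinitely often, it therefore occurs periodically. By (5), finitely many curves $h^ic$ cover all but finitely many tuples of the orbit.

Conversely, let the orbit be thin, and take $I,z_n,\zeta_n$ from Lemma 3.4. For large $n\in I$ choose $k\le n$ with $\lambda(k-1)<\zeta_n\le\lambda(k)$. The difference $n-k$ is bounded. Shrink $I$ so that $n-k$ and the type of $k-J$ are constant. For active $q$ we have

$$\nu_q(k-J)\le\lambda(k-J)+S\le\lambda(k-1)<\zeta_n.$$

Fix a path from $ph^J$ to an active variable. Since $E(C)=C$, it extends backwards to a path from some $p'h^{n-k+J}$ that first uncovers $h^J$ in state $p$. Evaluate it at $v^{k-J}$. By Lemma 3.4(ii), the extended path passes through $z_n$ for all large $n\in I$.

The added states have the form $t(v^k)$ with $t$ of positive height. Their values exceed $\lambda(k)$, so by Lemma 3.4(i) none of them is $z_n$. Hence the original path contains a term $t$ with $t(v^{k-J})=z_n$. Again by (i), its height is at most $\zeta_n-\lambda(k-J)\le H$.

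Apply this to one path, and shrink $I$ so that the same term $t_0$ works for all $n\in I$. For any other path, a large $n\in I$ supplies a term $t$ on it such that $t=t_0$ belongs to the type of $k-J$. So this type is narrow. ∎

*Proof of Proposition 3.2.* (a) Compute the numbers $\nu_q(n_0)$, and hence $A$. The orbit is finite if and only if $A$ is empty. Otherwise, by (3), each active $\nu_q(n)$ is the least weight of a walk of length $n-n_0$ in a fixed weighted graph with terminal weights. By Parikh's theorem these functions are effectively Presburger-definable. So we can decide whether the spread is bounded, and compute a bound if it is.

If the spread is unbounded, the orbit is not thin by Lemma 3.4. Otherwise we compute the types from $n_2$ on until one repeats, and check whether the period contains a narrow type. If it does, (5) gives the required curve.

(b) By Lemmas 3.5 and 3.6, every thin orbit with $A\ne\emptyset$ has a narrow type at an index $n\ge n_1$ bounded independently of $v$. There are finitely many curves in (5). So for large enough $e$, all $h^ev$ are covered by $u$ and finitely many curves $h^ic$. ∎

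### 3.4. From Single Cycles to All Paths

We return to the graph of Section 3.2. A cycle $h$ at a node $(P,K)$ satisfies $\mathrm{ex}(P,h)=P$. We call it *idempotent* if it is idempotent on $P$.

A tuple $v$ is *tame* at a node if, for every path $g$ from that node and every idempotent cycle $h$ at the end of $g$, the orbit of $gv$ under $h$ is thin. A cycle $h$ is *redundant* for a tuple $w$ if one of the following holds.

- $hw=w$.
- The orbit of $w$ is infinite, and $w$ lies on a curve $c$ with $hc=c\rho$ for some $\rho\in\mathcal M\setminus\{x\}$.

**Proposition 3.3.** *Let $v$ be tame at a node. There is $B$ such that every path of length $B$ from this node has the form $g_2hg_1$, where $h$ is an idempotent cycle that is redundant for $g_1v$.*

A subset of $\mathbb N$ is *piecewise syndetic* if, for some $b$, it contains arbitrarily long increasing sequences with gaps at most $b$. We call such sets *large*. Shifts of large sets are large. Brown's lemma [2] says that when a large set is split into finitely many parts, one part is large. Hence every large set belongs to an ultrafilter whose members are all large.

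*Proof.* Otherwise Kőnig's lemma gives an infinite path without such a cycle. Let $v_n$ be the tuple after $n$ edges. Some node $(P,K)$ is visited at a large set of times.

*Choosing a cycle.* Choose a large set $S$ of visits to this node and, for every $C\subseteq P$, a tuple $\theta_C$ of patterns in $r_C$ variables whose image contains $v_n|_C$ for all $n\in S$. Make this choice so that $\sum_Cr_C$ is minimal.

Colour each pair of elements of $S$ by the map $p\mapsto\mathrm{ex}(p,h)$ on $P$, where $h$ is the cycle between them. By Ramsey's theorem, any sufficiently many elements include a monochromatic triangle, and hence an idempotent cycle. So idempotent cycles of bounded length that end in $S$ start at a large subset of $S$. By Brown's lemma there are one idempotent cycle $h$ and a large $S'\subseteq S$ such that, for every $n\in S'$, the path continues with $h$ and $n+|h|\in S$.

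Form germs using an ultrafilter of large sets that contains $S'$. For each $C$ we can write

$$[v_n|_C]=\theta_C(y),\qquad[v_{n+|h|}|_C]=\theta_C(y').$$

By minimality, both left-hand sides have dimension $r_C$. Hence so do $y$ and $y'$.

*Bounding the dimension.* Write $E(p)=\mathrm{ex}(p,h)$. Since $E(P)=P$ and $E$ is transitive, $P$ is the union of the sets $C=E(p)$ with $p\in E(p)$. Fix such a $C$, and write $\theta:=\theta_C$. Then $h\theta(y)=\theta(y')$. Lemma 3.2 gives, for every $j$,

$$\dim h^j\theta(y)\le\dim h^j\theta(y')=\dim h^{j+1}\theta(y).$$

By tameness, each $v_n|_C$ has a thin orbit. So $\dim h^e\theta(y)\le1$ for the number $e$ of Proposition 3.2(b). It follows that $r_C\le1$.

If $r_C=0$, then $h\theta=\theta$. If $r_C=1$, apply Lemma 3.1(a) to $\theta(y')=h\theta(y)$. Since $\|h\theta\|>\|\theta\|$, we obtain $h\theta=\theta\rho$ with $\rho\in\mathcal M\setminus\{x\}$.

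If $r_C=0$ for all these sets, then $h$ fixes $v_n$ for $n\in S'$, a contradiction. Otherwise let $C_1,\dots,C_s$ be those with $r_C=1$, with corresponding $\theta_i$ and $\rho_i$. Their parameter germs are nonconstant. So we can fix one $n\in S'$ such that $w:=v_n$ satisfies $w|_{C_i}=\theta_i(y_i)$, where each process $y_i$ has the properties of Lemma 3.1(c) for $\rho_i$.

*Joining the curves.* Now form germs in the index $m$. The orbit of $w$ is thin, so $[h^mw]=c(z)$ for a curve $c$ and a germ $z$. For each $j$ we have

$$\theta_i\rho_i^j(a_i)=c|_{C_i}(z),\qquad\text{where }a_i:=[\rho_i^{m-j}(y_i)].$$

For sufficiently big $j$, Lemma 3.1(a) and a comparison of norms show that every $a_i$ generates $z$. By Lemma 3.1(a) again, of any two $a_i$ one generates the other. So one of them, say $a_1$, generates all. Thus there are $\pi_i\in\mathcal M$ such that

$$\rho_i^m(y_i)=\pi_i\rho_1^m(y_1)\qquad(1\le i\le s)\tag{6}$$

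for a large set of $m$.

This set contains infinitely many pairs $m,m+d$ for some fixed $d\ge1$. So $\rho_i^d\pi_i$ and $\pi_i\rho_1^d$ agree on infinitely many arguments and are equal. The monoid $\mathcal M$ embeds in a free group, where roots are unique. Hence $\rho_i\pi_i=\pi_i\rho_1$. Now (6) and the choice of $y_i$ give $y_i=\pi_i(y_1)$.

Define a curve $c^*$ indexed by $P$ as follows. If $q$ lies in some $C_i$, choose one such $i$ and take the $q$-component of $\theta_i\pi_i$. Otherwise take the constant $w_q$. Then $h^mw=c^*(\rho_1^m(y_1))$ for all $m$. So the orbit of $w$ is infinite, and $hc^*=c^*\rho_1$ because these curves agree on infinitely many arguments. Thus $h$ is redundant for $w$, a contradiction. ∎

*Proof of Theorem 3.1.* Let $\star$ be a process that loops on an action not used by the PDA. Consider the following tests, each of which is decidable by Proposition 3.2(a).

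1. For a path $g$ from an initial node and an idempotent cycle $h$ at its end, test whether the orbit of $g\mathbf 0$ under $h$ is thin.
2. If that orbit is thin and infinite, let $c_{g,h}$ be the curve computed for it. For a path $g'$ from the end of $g$ and an idempotent cycle $h'$ at the end of $g'$, test whether the orbit of $g'c_{g,h}(\star)$ under $h'$ is thin.

We claim that all $V_N$ are thin if and only if all tests succeed. The theorem follows from this claim and Proposition 3.1. In parallel, search for a failing test and for a bisimilar BPA process, using [21] for the latter. Exactly one search terminates.

Suppose all $V_N$ are thin. The orbits in test 1 are subsets of these sets. In test 2, let $N$ be the end of $g'$. Each curve $h'^mg'c_{g,h}$ either is a constant tuple in $V_N$, or contains infinitely many tuples of $V_N$. In the second case its reduced form is one of the finitely many rich curves. So this orbit is thin too.

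Conversely, suppose all tests succeed. Then the initial tuples and all $c_{g,h}(\star)$ are tame.

We first show, for a fixed $c'=c_{g,h}$, that the nonconstant curves $g'c'$ have only finitely many reduced forms. By Proposition 3.3, a sufficiently long path $g'$ has the form $g_2h'g_1$, with $h'$ redundant for $g_1c'(\star)$. It suffices to show that deleting $h'$ preserves the reduced form.

This is clear if $h'$ fixes $g_1c'(\star)$, since substituting $\star$ merely renames the variable. Otherwise $g_1c'(\star)=c(y)$ and $h'c=c\rho$, with $c$ nonconstant. The tuple $c(\rho^\omega)$ is the unique fixed point of $h'$, which uses only actions of the PDA. So the action of $\star$ occurs in neither $c$ nor $\rho$. The process $y$ is reachable from $g_1c'(\star)$, so $y=\pi(\star)$ for a state $\pi$ of $g_1c'$. Hence $g_1c'=c\pi$, and

$$g'c'=(g_2c)\rho\pi,\qquad g_2g_1c'=(g_2c)\pi.$$

If the first curve is nonconstant, then so is the second, and they have the same reduced form.

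Now let $B$ be a bound from Proposition 3.3 for all initial tuples. Consider a tuple of $V_N$ and a shortest path producing it. There are finitely many paths of length below $B$. Any other path has the form $g_2hg_1$, where $|hg_1|\le B$ and $h$ is redundant for $g_1\mathbf 0$.

As the path is shortest, $g_2hg_1\mathbf 0\ne g_2g_1\mathbf 0$. So redundancy is witnessed by a curve $c$ containing the infinite orbit of $g_1\mathbf 0$, and $g_2c$ is nonconstant and contains our tuple. The curves $c$ and $c_{g_1,h}$ have infinitely many common tuples, hence the same reduced form. So our tuple lies on $(g_2c_{g_1,h})^\circ$. There are finitely many pairs $(g_1,h)$, and for each of them finitely many such reduced forms. Thus $V_N$ is thin. ∎

## 4. Remarks

### 4.1. A Lower Bound

We need a way to bound dimensions from below. There is a transition between two germs if there is one pointwise, on a member of the ultrafilter. Write $fs$ for the process that performs $f$ and becomes $s$. A *tail* is a germ $[f^{n_k}s_k]$, where $f$ is an action, $n_k\to\infty$, and no $s_k$ has an $f$-transition. A tail starts an infinite $f$-labelled path of germs.

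**Lemma 4.1.** *Suppose $m$ pairwise disjoint paths of germs start in components of $v$. Suppose that each of them has transitions to infinitely many germs on the path of some tail. Then $\dim v\ge m$.*

*Proof.* Otherwise a free tuple $w$ with fewer than $m$ components generates $v$, and one of the paths avoids $w$. If a germ is generated by $w$ but is not a component of $w$, its successors are generated by $w$. So $w$ generates this path, and hence infinitely many germs on the path of a tail $y$. Thus $y=f^jR_j(w)$ for infinitely many $j$. By freeness the patterns $f^jR_j$ are all equal, so they perform $f$ forever. This contradicts the definition of a tail. ∎

**Proposition 4.1.** *The BPA expressibility problem is EXPTIME-hard, even for PDAs with two control states.*

*Proof.* We reduce from bisimilarity of two BPA symbols $X,X'$, which is EXPTIME-hard [17]. Run the BPA in a state $p$. Add a state $q$, fresh symbols and actions, and the rules

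$$pT\overset{a}{\hookrightarrow}pTF,\qquad pT\overset{b}{\hookrightarrow}p,\qquad pT\overset{b'}{\hookrightarrow}q,$$

$$pF\overset{f}{\hookrightarrow}p,\qquad qF\overset{f}{\hookrightarrow}q,\qquad p\bot\overset{e}{\hookrightarrow}pX,\qquad q\bot\overset{e}{\hookrightarrow}pX'.$$

Start in $pT\bot$. If $X$ and $X'$ are bisimilar, the state $q$ can be replaced by $p$. Otherwise the tails $[f^keX]$ and $[f^keX']$ have disjoint paths. By Lemmas 4.1 and 3.3, no BPA is then bisimilar to $pT\bot$. ∎

### 4.2. Five Control States

**Theorem 4.1.** *Let $m\ge5$. It is undecidable whether a configuration of a given PDA with $m+1$ control states is bisimilar to a configuration of some PDA with $m$ control states.*

The proof combines the budget construction for reset counters [9, 19] with the Or-gadget [8, 17]. Reset counters were used for lower bounds on PDA bisimilarity in [14, 23], and their boundedness was related to the dimension of invariants in [12].

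*Proof.* We first treat $m=5$.

*A counter program.* We use nondeterministic programs with counters $n_1,n_2,n_3$, initially zero. An instruction either resets a counter or changes it by an element of $\{-1,0,1,2\}$, for each of the three counters. It decrements at most one of them. A run is *legal* if it never decrements a zero counter.

It is undecidable whether the run of a deterministic two-counter Minsky machine from zero counters is bounded. We simulate such a machine on $n_1,n_2$, using $n_3$ as a budget. An increment takes a token from $n_3$, a decrement returns one, and a successful zero test is replaced by a reset.

At any time the program may restart. To do so it resets $n_3$, moves tokens one by one from $n_1$ and $n_2$ to $n_3$, resets $n_1$ and $n_2$, and increments $n_3$. After a restart it either begins a new simulation or enters a final loop that repeatedly adds $(1,2,-1)$.

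A legal round raises the budget from $n$ to $n+1$ only if it loses no token. In that case the simulation was faithful and reached $n_1+n_2=n$. So if the machine is bounded, the counters are bounded on all legal runs. If it is unbounded, every budget is reachable. Starting from budget $4k$, a legal run then reaches $(k,2k,3k)$ by $k$ iterations of the final loop.

*The PDA.* Its control states are $y_0,y_1,y_2,y_3,z,z'$. The top symbol stores the program location. In state $y_0$ it can execute any instruction $\iota$ available at that location, legal or not, and place a symbol $X_\iota$ beneath itself. It can also pop into any of the six states. All these moves have distinct actions. The bottom symbol has only the rule $z'\bot\overset{e}{\hookrightarrow}z\bot$.

We describe $X_\iota$ by its action on tuples, writing $+$ for choice. Inner states of these finite patterns are implemented by auxiliary stack symbols. We put $y_0\mapsto f^2y_0$. If $\iota$ adds $\delta$ to $n_i$, we put $y_i\mapsto f^{2+\delta}y_i$. If it resets $n_i$, we put $y_i\mapsto f^2y_0$. If $\iota$ decrements $n_i$, we put

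$$z\mapsto a(bz+ey_i)+a(bz'+ey_0),\qquad z'\mapsto a(bz'+ey_i)+a(bz+ey_0).$$

If it decrements no counter, we put $z\mapsto abz$ and $z'\mapsto abz'$.

The two displayed processes are equal if and only if $z=z'$ or $y_i=y_0$. After a legal run of length $t$, the process $y_0$ performs $f^{2t}$ and stops, and we have $y_i=f^{n_i}y_0$ and $z\ne z'$. From the first illegal instruction on, we have $z=z'$.

*The bounded case.* Let the top symbol also record whether the run is legal and, if so, the counter values. Symbols pushed during a legal run need only the three states $y_0,z,z'$, since $y_i$ can be replaced by $f^{n_i}y_0$. There we reuse the name $y_1$ for $z'$. Symbols pushed from the first illegal instruction on need only define the five processes $y_0,\dots,y_3,z$. Adapting the popping moves of the top symbol in the same way gives a bisimilar PDA with five states.

*The unbounded case.* Form the germ, in the index $k$, of the six-tuples after the legal runs to $(k,2k,3k)$. The four germs $y_i$ are tails. Their paths are disjoint, because their lengths differ by at least $k$.

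From $z$, follow the path through the intermediate states $bz+ey_3$ and the earlier values of $z$. From $z'$, follow the path through the states $bz'+ey_3$ and the earlier values of $z'$. Germs at different positions on these two paths differ in the length of their longest $\{a,b\}$-labelled path. Germs at equal positions differ because the runs are legal. Neither path meets an $f$-path, and both have transitions to infinitely many germs on the path of $y_3$.

By Lemma 4.1 the dimension is six. By Lemma 3.3, five states do not suffice.

For $m>5$, add $m-5$ states into which the top symbol can also pop. Each of them pops every $X_\iota$ with an action of its own. They are kept in the bounded case, and they contribute $m-5$ further disjoint tails in the unbounded case. ∎

### 4.3. Future Work

The algorithm of Theorem 3.1 runs two searches in parallel, and we obtain no complexity bound for it. It remains open whether BPA expressibility is elementary, as finiteness is [10], and whether the theorem extends to PDAs with deterministic silent steps. The cases of two, three and four control states are also open.
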